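# Near-quadratic discretizations for continuous terrain guarding, with matching exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedrichs, Hemmer, King and Schmidt discretized continuous 1.5D terrain guarding with $O(n^2)$ guard candidates and $O(n^3)$ witnesses, and asked whether size $o(n^3)$ is attainable in polynomial time. We construct a discretization with $O(k\log^2k)$ candidates and $O(k^2\log^2k)$ witnesses, where $k\le n$ counts only the reflex and end vertices. Both exponents are optimal unless $\mathrm{NP}\subseteq\mathrm{P/poly}$.

## 1. Introduction

A *terrain* $T$ is a strictly $x$-monotone polygonal chain with $n$ vertices. Two points of $T$ *see* each other if the segment joining them is nowhere below $T$. A *cover* is a finite set of points of $T$, called guards, that together see all of $T$. A cover is *optimal* if it has minimum size. Computing this size is NP-hard (King and Krohn [9]).

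Following [6], a *discretization* is a pair of finite sets $G,W\subset T$, the *candidates* and the *witnesses*, such that

- $G$ contains an optimal cover, and
- every subset of $G$ that sees all of $W$ is a cover.

We say that $G$ has the *exchange property* if any guard of any cover can be replaced by a point of $G$ so that the result is still a cover. Such a set contains an optimal cover, and this is how [6] proves its candidate set correct.

A *corner* is an end of $T$ or a reflex vertex, that is, a vertex where the slope strictly decreases. Let $k\le n$ be the number of corners.

### Previous work

Friedrichs, Hemmer, King and Schmidt [6] compute in polynomial time a discretization with $|G|=O(n^2)$ and $|W|=O(n^3)$. They deduce NP-membership, a PTAS and an integer program, and ask in their Section 5.4 for a polynomial-time discretization of size $o(n^3)$. Later work gave an $n^{O(\sqrt{\mathrm{OPT}})}$-time algorithm [2] and a kernel polynomial in $k$ [1]. Eliş [5] states linear bounds, which we discuss below.

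### New results

**Theorem 1.** Every terrain has a discretization with
$$|G|=O(k\log^2k),\qquad |W|=O(k^2\log^2k),$$
computable with $O(nk\log^3k)$ arithmetic operations. The set $G$ contains the corners and has the exchange property.

This improves both bounds of [6] by a factor $\Omega(n/\log^2 n)$ and answers their question. No general position is assumed. Since optimal covers can have $\Omega(n)$ guards, the exponent for $G$ is optimal. The next theorem gives the remaining lower bounds.

**Theorem 2.**

(a) There are terrains on which every discretization whose candidates include all corners has $\Omega(n^2)$ witnesses.

(b) Let $\varepsilon>0$. Unless $\mathrm{NP}\subseteq\mathrm{P/poly}$, no polynomial-time algorithm computes, for every rational terrain, a discretization with $O(n^{2-\varepsilon})$ witnesses.

(c) There are terrains on which every set with the exchange property has $\Omega(n\log n)$ points.

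The abstract of Eliş [5] states that $O(k)$ candidates and $O(n)$ witnesses exist. Without a time bound this is trivial: take an optimal cover and, for each guard, one point that only it sees. As a statement about computable discretizations, it conflicts with Theorem 2. The witness bound fails whenever the candidates include the corners (the "convex points" of [5]), and it fails for every polynomial-time construction unless $\mathrm{NP}\subseteq\mathrm{P/poly}$. The candidate bound fails for sets with the exchange property. We have not examined the proofs in [5], and we do not rule out $O(k)$ candidates without the exchange property.

## 2. Preliminaries

Order the points of $T$ from left to right, and write $p\sim q$ if $p$ sees $q$. Visibility regions are closed. A *valley* is the convex chain between two consecutive corners, ends included. Any two points of a valley see each other. A point is *inner* if it is not a corner.

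**(F1)** (Order claim [3].) If $a<b<c<d$, $a\sim c$ and $b\sim d$, then $a\sim d$.

**(F2)** If $a<q<b$, $q$ is inner and $a\sim q\sim b$, then $a\sim b$.

**(F3)** A point that sees both ends of a subsegment of an edge sees the whole subsegment.

Both (F2) and (F3) hold because the chord of a convex path lies on or above the path. In (F2), the path $a,q,b$ is convex because $T$ is locally convex at $q$. In (F3), use the path from the viewpoint to the nearer end and then along the subsegment.

Two consequences of (F2), in the spirit of [6], are used throughout.

**(F4)** Let $e$ be a valley or an edge. A point left of $e$ sees a relatively closed suffix of the interior of $e$. A point right of $e$ sees a relatively closed prefix. These may be empty or the whole interior.

**(F5)** If an inner guard $p$ is seen by a guard $g>p$, then $p$ can be replaced by any point $u<p$ that sees $p$. The mirror statement also holds.

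For (F5), note that $g$ sees everything $p$ sees to its left, and $u$ sees everything $p$ sees to its right.

## 3. Critical intervals

For valleys $A<B$, let $I(A,B)$ be the set of inner points, in valleys strictly between $A$ and $B$, that see all of $A$ and all of $B$. Call $I(A,B)$ a *critical interval* if it is a nonempty closed arc, possibly a point, in the interior of a **single** valley.

**Lemma 3.** Let $p$ be an inner guard of a cover, lying in a valley $f$ with ends $u<v$. If neither $u$ nor $v$ can replace $p$, then there is a critical interval each of whose points can replace $p$.

*Proof.* By (F5), no other guard sees $p$. Call a point *private* if no other guard sees it. Call a valley private if it contains an inner private point. The private points form an open subset of $T$, so they all lie in private valleys. Hence any point that sees all private valleys entirely can replace $p$.

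We first show that $p$ sees every private valley $e$ entirely. Say $e>f$, and let $b\in e$ be inner and private. If $p$ does not see all of $e$, then the suffix it sees begins at an inner point $s\le b$. The points just left of $s$ are seen by other guards, so by closedness some guard $g\ne p$ sees $s$. If $g>s$, then $g\sim p$ by (F2). If $g\le s$, then $g\sim b$. Both are impossible.

For a valley $E\neq f$, let $J_f(E)$ be the set of inner points of $f$ that see all of $E$. By (F4), it is a relatively closed suffix of the interior of $f$ if $E<f$, and a prefix if $E>f$.

The point $u$ sees $f$ and, by (F2), all private valleys right of $f$. Since $u$ cannot replace $p$, it misses part of some private valley left of $f$. Among the private valleys left of $f$, choose $A$ with $J_f(A)$ smallest, breaking ties in favour of the valley nearest to $f$. By closedness, $J_f(A)$ begins strictly after $u$. Choose $B>f$ symmetrically.

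Then $J=J_f(A)\cap J_f(B)$ is a closed arc in the interior of $f$ and contains $p$. Each of its points sees all private valleys. It remains to show that $I(A,B)=J$.

Suppose that $q\in I(A,B)$ lies in a valley $e\neq f$, say $f<e<B$. Let $g$ be any guard that sees $q$. By (F2), $g$ sees all of $B$ if $g\le q$, and all of $A$ if $g\ge q$. Both valleys contain private points, so $g=p$. Thus $q$ is private, and so is $e$.

Every point of $J_f(e)$ sees $q$, and therefore sees all of $B$ by (F2). So $J_f(e)\subseteq J_f(B)$, while $e$ is nearer to $f$ than $B$ is. This contradicts the choice of $B$. ∎

## 4. Few critical intervals are pairwise disjoint

The next lemma uses only (F1). Its proof is a two-scale doubling argument, related to those used for forbidden patterns in 0–1 matrices [7].

**Lemma 4.** Let $(a_t,p_t,b_t)$, $1\le t\le N$, be triples of points on a terrain with $a_t<p_t<b_t$ and $a_t\sim p_t\sim b_t$. Suppose that the $p_t$ are distinct and differ from all the $a$'s and $b$'s. Suppose that there are at most $k$ distinct $a$'s and at most $k$ distinct $b$'s, and that

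$(*)$ if $s\ne t$ and $a_t<p_s<b_t$, then $p_s$ does not see both $a_t$ and $b_t$.

Then $N=O(k\log^2k)$.

*Proof.* We start with two mirror-image statements.

**(R)** If $a_s=a_t$ and $p_t<p_s<b_t$, then $b_s<b_t$, and no triple $u$ with $b_u=b_t$ has $p_s\le p_u<b_s$.

**(C)** If $b_s=b_t$ and $a_t<p_s<p_t$, then $a_t<a_s$, and no triple $u$ with $a_u=a_t$ has $a_s<p_u\le p_s$.

To prove (R), note that $(*)$ gives $p_s\not\sim b_t$ and $p_t\not\sim b_s$. In particular $b_s\ne b_t$. If $b_t<b_s$, then (F1) applied to $p_t<p_s<b_t<b_s$ gives $p_t\sim b_s$. Hence $b_s<b_t$. A triple $u$ as described would give $p_s\sim b_t$, either because $p_u=p_s$ or by (F1) applied to $p_s<p_u<b_s<b_t$.

*Setup.* By $(*)$, the pairs $(a_t,b_t)$ are distinct. So there are $M\le k^2+2k$ points in total. Identify each point with its rank in $\{1,\dots,M\}$.

Let $\kappa(x)$ be the number of binary digits of $x$, with $\kappa(0)=0$, and put $L=\kappa(M)+1=O(\log k)$. We use the following fact:
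$$1\le x\le y\ \text{ and }\ \kappa(x)=\kappa(y)\quad\Longrightarrow\quad \kappa(y-x)<\kappa(x),\ \text{ hence }\ y-x<x. \tag{1}$$

Put $\alpha_t=p_t-a_t$ and $\beta_t=b_t-p_t$. By symmetry it suffices to count the triples with $\alpha_t\le\beta_t$, so discard the others.

Partition the triples into *rows* according to $(a_t,\kappa(\alpha_t))$, and into *columns* according to $(b_t,\kappa(\beta_t))$. There are at most $kL$ rows and $kL$ columns. Let $\ell_t$ be the smallest $p$ in the row of $t$, and let $r_t$ be the largest $p$ in its column. Put
$$\lambda_t=p_t-\ell_t,\qquad \rho_t=r_t-p_t .$$
By (1), $\kappa(\lambda_t)<\kappa(\alpha_t)$ and $\kappa(\rho_t)<\kappa(\beta_t)$.

*Each row has at most $2L$ triples with $\rho_t\ge\lambda_t$.* Let $t,s$ lie in one row, with $p_t<p_s$. By (1), $p_s-p_t<\alpha_t\le\beta_t$, so (R) applies and gives $b_s<b_t$. Thus $\beta$ decreases along the row while $\lambda$ increases. The pair $(\kappa(\lambda),\kappa(\beta))$ therefore takes at most $2L$ values on the row.

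Suppose that $t$ and $s$ have the same value. Then $\kappa(\rho_t)<\kappa(\beta_s)$, so
$$r_t=p_t+\rho_t<p_s+\beta_s=b_s.$$
By (R), $r_t<p_s$. Using (1),
$$\rho_t<p_s-p_t=\lambda_s-\lambda_t<\lambda_t .$$
So only the last triple with each value can have $\rho\ge\lambda$.

*Each column has at most $2L$ triples with $\rho_t<\lambda_t$.* To each such triple assign the interval
$$K_t=[\kappa(\rho_t),\kappa(\alpha_t)].$$
It has positive length, since $\kappa(\rho_t)\le\kappa(\lambda_t)<\kappa(\alpha_t)$. Take two such triples in one column, with $p_s<p_t$. Then $\rho_s-\rho_t=p_t-p_s>0$.

If $p_s<a_t$, then $\rho_s>\alpha_t$, so $K_s$ and $K_t$ have disjoint interiors.

Otherwise (C) gives $a_t<a_s$. Then $\alpha_s<\alpha_t$, so $K_s\subseteq K_t$. The inclusion is strict, because (C) leaves only two possibilities for $\ell_t$:

- If $\ell_t>p_s$, then $\rho_s-\rho_t>\lambda_t>\rho_t$, so $\kappa(\rho_s)>\kappa(\rho_t)$.
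- If $\ell_t\le a_s$, then $\alpha_s<\lambda_t$, so $\kappa(\alpha_s)<\kappa(\alpha_t)$.

The intervals are therefore distinct and pairwise noncrossing. They are the edges of a simple outerplanar graph on $\{0,\dots,L-1\}$, so there are at most $2L$ of them.

Summing over rows and columns, and including the symmetric case, gives $N\le 8kL^2$. ∎

**Corollary 5.** Every family of pairwise disjoint critical intervals has size $O(k\log^2k)$.

*Proof.* Choose a point $p_t$ in each interval $I(A_t,B_t)$ of the family. In each valley $E$ choose inner points $E^-<E^+$, so close to its two ends that:

- every $p_t\in E$ lies strictly between $E^-$ and $E^+$;
- every $p_t$ right of $E$ that sees $E^+$ sees all of $E$;
- every $p_t$ left of $E$ that sees $E^-$ sees all of $E$.

This is possible by (F4) and closedness. Put $a_t=A_t^+$ and $b_t=B_t^-$. If $a_t<p_s<b_t$ and $p_s$ sees both points, then $p_s\in I(A_t,B_t)$, so $s=t$. Lemma 4 applies. ∎

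## 5. Proof of Theorem 1

**Candidates.** The greedy algorithm for piercing intervals returns a set of points meeting every critical interval, together with equally many pairwise disjoint critical intervals. Let $G$ consist of these points and the corners. By Corollary 5, $|G|=O(k\log^2k)$. By Lemma 3, $G$ has the exchange property, so it contains an optimal cover.

**Witnesses.** We use the overlay construction of [6]. By (F4), the visibility region of a candidate has at most one boundary point inside each valley. These points cut each valley into at most $|G|+1$ open arcs. Put one witness in each arc. A candidate that sees the witness sees the closure of its arc. Thus $(G,W)$ is a discretization, and $|W|\le k(|G|+1)$.

**Running time.** A visibility region can be computed in $O(n)$ time by scanning outward from the viewpoint. By (F3) and (F4), a point outside a valley sees all of it exactly when it sees both ends of the valley's nearest edge. So all sets $J_f(E)$ can be computed in $O(nk)$ time.

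For each $f$, store the right ends of the prefixes $J_f(B)$ in a search tree ordered by $B$, with subtree maxima.

Fix $A$. For $A<f<B$, say that $f$ *links* $B$ if $J_f(A)\cap J_f(B)\neq\emptyset$. The tree of $f$ finds the next valley that $f$ links in $O(\log k)$ time. If $f<f'$ both link $B$, and $f'$ links some $B'>B$, then $f$ also links $B'$ by (F1).

Place each $f$ in the bucket of the first valley it links, and process the buckets from left to right. From each bucket, move the two leftmost members to the next valleys they link, and discard the rest. By the preceding observation, a discarded valley is never among the two leftmost valleys linking a later $B'$. Hence the bucket of $B$ has exactly one member if and only if exactly one valley links $B$. In that case we test in constant time whether $I(A,B)$ is critical.

This takes $O(k\log k)$ time for each $A$, so $G$ is found in $O(nk+k^2\log k)$ time. Computing and sorting the boundary points for $W$ takes $O(n|G|+k|G|\log k)$ time. All constructed coordinates have polynomial bit length. ∎

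## 6. Grafting pockets

All three lower bounds use the following tool.

A *pocket* is a terrain whose non-end points lie strictly below the chord joining its ends. Let $T_0$ be a terrain whose slopes have absolute value at most $K$, where $K\ge1$. To *graft* a pocket on an edge $e$ of width $w$, replace $e$ by the image of the pocket under a map
$$(x,y)\mapsto(\alpha x+\beta,\ \gamma x+\delta y+\eta),\qquad \alpha,\delta>0,$$
that sends the chord to $e$. We take $\delta$ so large that all non-end vertices lie more than $4Kw$ below $e$. Polynomially many bits suffice.

We may graft on several edges at once. Visibility within each pocket is unchanged, and so is visibility between surviving points of $T_0$.

**Lemma 6.**

(i) Suppose that a non-end point $p$ of a grafted pocket sees a point outside the pocket. Then $p$ lies strictly in the upper half of the pocket's first or last edge, and the pocket's end on that edge sees everything $p$ sees.

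(ii) In every cover, the guards on a grafted pocket cover that pocket.

*Proof.* Let $\ell,r$ be the ends of the pocket. If $p$ sees $q>r$, then $\operatorname{slope}(pr)\le\operatorname{slope}(rq)\le K$, because $q$ is on or below $T_0$. So $p$ is at most $2Kw$ below $e$. The case $q<\ell$ is symmetric. This locates $p$ as claimed.

Say $p$ is on the first edge. That edge has slope less than $-K$, so $p$ sees nothing left of $\ell$. By (F2), $\ell$ sees everything $p$ sees.

For (ii), only the two upper half-edges can be seen from outside. A guard that sees the midpoint of the first or last edge therefore lies on the pocket. By (F4), it also sees the upper half of that edge. ∎

The *funnel* is the pocket with vertices
$$(0,0),\ (1,-1),\ (2,-4),\ (3,-1),\ (4,0).$$
Its *keeper* is the reflex vertex $(3,-1)$, which sees the whole funnel. The bottom vertex is seen only from the two middle edges. After grafting, every cover thus has a guard on the middle edges of each funnel. Points of these edges, including the keeper, see nothing outside the funnel.

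## 7. Witness lower bounds: Theorem 2(a) and (b)

### The construction

Let $m\ge2$ and $R=Cm^3$, where $C$ is a large constant. The base terrain has the following vertices, from left to right.

1. For $i=1,\dots,m$: the points $x_i-(1,0)$ and $x_i$, where $x_i=\left(-R+2i,\ \frac R{2i+1}\right)$.
2. For $j=1,\dots,m$: the points $(-2,1),(-1,-1),(0,0),(2m+1,0),(2m+2,1)$, shifted right by $(2m+5)j$.
3. For $i=1,\dots,m$: the points $y_i$ and $y_i+(1,0)$, where $y_i=\left(R+2i,\ \frac R{2m+2-2i}\right)$.

Call the edge at height $0$ in the $j$th group *floor $j$*. Let $c_j$ be its left end, and let $\xi\in[0,2m+1]$ be the coordinate along it. The point $c_j$ sees floor $j$ and no other floor.

Consecutive $x_i$ differ in height by $\Omega(R/m^2)$, and so do consecutive $y_i$. For large $C$, their views of a floor are therefore obstructed only by the two adjacent vertices of height $1$. By similar triangles, on every floor,
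$$x_i\text{ sees exactly }\ \xi\ge 2i-1+O(m^3/R),\qquad y_i\text{ sees exactly }\ \xi\le 2i+O(m^3/R).$$
Choose $C$ so that the errors are below $1/4$.

Then $x_i$ and $y_i$ together cover every floor, but neither covers one alone. The pair $x_{i+1},y_i$ leaves a nonempty *gap* on every floor. These $m(m-1)$ gaps are pairwise disjoint.

The *slots* are the $3m$ pairwise disjoint edges immediately left of an $x_i$, left of a $c_j$, or right of a $y_i$. That vertex is the slot's *terminal*. Graft an arbitrary pocket on each slot, reflecting it at the $y_i$, so that the pocket's right end becomes the terminal. Graft funnels on all remaining edges except the floors.

Call a point *blind* if it sees no interior point of a floor. Points on the middle edges of funnels are blind. Non-terminal points of slot pockets are also blind: at $x_i$ and $y_i$ the terminal blocks their view, and at $c_j$ they lie below height $0$.

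**Lemma 7.** Let $(G,W)$ be a discretization of this terrain. If $G$ contains all terminals, and its blind points cover all grafted pockets, then $|W|\ge m(m-1)$.

*Proof.* Take the blind points of $G$, the points $x_{i+1}$ and $y_i$, and all $c_{j'}$ with $j'\ne j$. This subset of $G$ sees everything except the gap of $x_{i+1},y_i$ on floor $j$. So $W$ meets every gap. ∎

**Proof of Theorem 2(a).** Put a funnel in every slot. Then $n=\Theta(m)$, and all terminals and keepers are corners. Apply Lemma 7. ∎

### Arbitrary algorithms

Call a pocket *on* if some optimal cover of it contains its right end, and *off* otherwise. We prove the following lemma in Section 8.

**Lemma 8.** Deciding whether a rational pocket is on is NP-hard under polynomial-time Turing reductions.

The idea is that an algorithm which cannot tell on from off must satisfy the hypothesis of Lemma 7. We formalize this by a hybrid argument and minimax, a use of minimax familiar from [8, 4].

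**Proof of Theorem 2(b).** Suppose that such an algorithm exists, with $\varepsilon<1$. Consider pockets of a large encoding length $N$, and put $m=\lceil N^{3/\varepsilon}\rceil$. Filling the slots with such pockets gives $n=O(mN)$. The algorithm therefore returns $|W|<m(m-1)$.

Let $K^*$ be the sum of the optima of the slot pockets, plus the number of funnels grafted outside the slots. By Section 6, every cover has at least $K^*$ guards. A cover with exactly $K^*$ guards consists of an optimal cover of each slot pocket and one blind guard in each of those funnels. In particular, it contains no terminal of an off pocket.

Consider the following patterns for filling the slots.

*Pattern $0$: the pockets at all $c_j$ are on, and all others are off.* The optimum is $K^*$. Every optimal cover contains all the $c_j$, and its other guards are blind. Hence $G$ contains all the $c_j$. By Lemma 6(ii), the blind points of $G$ cover all grafted pockets except possibly those in the slots of the $c_j$.

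*Pattern $i$, for $1\le i\le m$: only the pockets at $x_i$ and $y_i$ are on.* The optimum is again $K^*$. Every optimal cover contains $x_i$ and $y_i$, and its other guards are blind. Hence the following event holds:

> $E_i$: the set $G$ contains $x_i$ and $y_i$, and its blind points cover the pockets in the slots of all the $c_j$.

Each $E_i$ can be checked in polynomial time. By Lemma 7, on every input of pattern $0$ at least one $E_i$ fails.

A *test* is specified by an index $i$, one slot, fixed pockets of length $N$ for the other slots, and an optional negation. It inserts its input pocket in the chosen slot, runs the algorithm, and outputs the truth value of $E_i$ or its negation. Each test has a circuit of size polynomial in $N$.

We may assume that both on and off pockets of length $N$ exist. Let $\mu_1$ and $\mu_0$ be any distributions on these two sets. Fill the slots independently from $\mu_1$ or $\mu_0$, as a pattern prescribes.

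For some $i$, the event $E_i$ fails with probability at least $1/m$ under pattern $0$. It never fails under pattern $i$. Pass from one pattern to the other, one slot at a time. Some step changes the probability by at least $\delta=1/(3m^2)$. Fixing the other slots by averaging gives a test $\tau$ with
$$\mathbb E_{\mu_1}\tau-\mathbb E_{\mu_0}\tau\ge\delta .$$

Now consider the finite zero-sum game in which one player picks an on pocket $Q_1$ and an off pocket $Q_0$, the other picks a test $\tau$, and the payoff is $\tau(Q_1)-\tau(Q_0)$. For a mixed strategy of the first player, the expected payoff depends only on its two marginals. By the minimax theorem, there is a single distribution on tests with
$$\Pr[\tau(Q_1)=1]-\Pr[\tau(Q_0)=1]\ge\delta\quad\text{for all }Q_1,Q_0 .$$

By Hoeffding's inequality and a union bound, some list of $O(N/\delta^2)$ tests estimates all these probabilities to within $\delta/3$. Comparing the number of accepting tests with a fixed threshold decides whether a pocket of length $N$ is on. This is a polynomial-size circuit, so Lemma 8 gives $\mathrm{NP}\subseteq\mathrm{P/poly}$. ∎

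## 8. Proof of Lemma 8

Given an oracle for being on, we compute the optimum of any rational terrain $T$ in polynomial time. This suffices by [9].

**Step 1: cutting at the hull.** Cut $T$ at the extreme points of its upper convex hull. Each piece $Q$ lies on or below its chord, and its non-end points are seen only from $Q$.

For a set $D$ of ends of $Q$, let $\varphi(Q,D)$ be the least number of points of $Q$ that cover $Q$ together with $D$. Then
$$\mathrm{OPT}(T)=\min_\Delta\Big(|\Delta|+\sum_Q\varphi(Q,\Delta\cap Q)\Big),$$
where $\Delta$ ranges over sets of ends of pieces. Dynamic programming along $T$ evaluates this minimum. It remains to compute $\varphi(Q,D)$ for fixed $Q$ and $D$.

**Step 2: a rising viewpoint.** Let $Z$ consist of the vertices of $Q$ and the endpoints of the components of their visibility regions. Let $\mathcal L$ be the set of lines through two points of $Z$. It has polynomial size. Choose a vertical line $h$ to the right of $Q$ and of all crossings of $\mathcal L$.

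Let $r$ be the right end of $Q$. For $x\in h$, define visibility from $x$ in the terrain $Q\cup rx$. Then $x$ sees $z\in Q$ exactly when $x$ is on or above every line $zw$, where $w>z$ is a vertex of $Q$. So $x$ sees more as it rises.

Let $\varphi(x)$ be the least number of points of $Q$ that cover $Q$ together with $D\cup\{x\}$. Below the line of the chord, $x$ sees only $r$, so $\varphi(x)=\varphi(Q,D)$. Above all of $\mathcal L$, we have $\varphi(x)=0$.

It therefore suffices to compute $\varphi(x)-\varphi(x')$ in the following situation. The points $x,x'\in h$ lie on no line of $\mathcal L$, exactly one line $\Lambda\in\mathcal L$ separates them, and $x'$ is above both $x$ and the line of the chord.

**Step 3: the difference is $0$ or $1$.** Let $C$ attain $\varphi(x')$. By (F5), we may assume that every point of $C$ that sees $x'$ is a vertex.

Let $e$ be an edge of $Q$ not covered by $C\cup D$. Among the prefixes of $e$ given by (F4), the longest is that of $x'$. Either it is the whole interior of $e$, or it meets the longest suffix. In the second case, the guard seeing that suffix sees $x'$ by (F2). That guard is thus a vertex, and its suffix begins at a point of $Z$. In both cases, the part of $e$ missed by $C\cup D$ lies in a segment $[z_1,z_2]\subseteq e$ that $x'$ sees, with $z_1<z_2$ in $Z$.

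Let $v$ be the rightmost point of $Q$ on $\Lambda$. We claim that $x$ or $v$ sees this segment.

The point $x^*=\Lambda\cap h$ sees the same points of $Z$ as $x'$ does. Suppose that $x$ does not see the segment. By (F3), it misses an endpoint $z$. Then $\Lambda$ is the line $zw$ for some vertex $w>z$, and $z_2\le w\le v$. Since $v$ lies on the segment $zx^*$, it sees $z$.

The other endpoint $z'$ satisfies $z'\le v$ and is seen by $x^*$, so it is on or above $\Lambda$.

- If $z'>z$, then $z'$ is also on or below $\Lambda$, because $x^*$ sees $z$. So $z'$ lies on the segment $zv$ and sees $v$.
- If $z'<z$, then the path $z',z,v$ is convex, so again $z'\sim v$.

By (F3), $v$ sees the segment. Hence $C\cup D\cup\{v,x\}$ covers $Q$, and
$$\varphi(x')\le\varphi(x)\le\varphi(x')+1.$$

**Step 4: one query determines the difference.** In $Q\cup rx'$, subdivide $Q$ at the endpoints of the visibility regions of the points of $D\cup\{x\}$. Call an edge *free* if it is $rx'$ or is seen entirely by one of these points. The interiors of the other edges are not seen by them at all.

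Graft a funnel on each of the $F$ free edges. The result $Q'$ is a pocket with right end $x'$, because $x'$ is strictly above the line of the chord of $Q$.

Take any cover of $Q'$. Delete the guards that are non-end points of a funnel and see nothing outside it. There are at least $F$ of these. Move the remaining non-end guards of funnels to funnel ends, using Lemma 6(i). The resulting subset of $Q\cup\{x'\}$ covers all non-free edges. Its size is at least $1+\varphi(x')$ if it contains $x'$, and at least $\varphi(x)$ otherwise.

Conversely, take a set attaining $\varphi(x)$ or $\varphi(x')$. Any of its guards in the interior of a free edge is seen from $D\cup\{x\}$, and hence also from $D\cup\{x'\}$. By (F5), it can be moved to a vertex of $Q$. Adding the $F$ keepers, and adding $x'$ in the second case, gives a cover of $Q'$.

Therefore
$$\mathrm{OPT}(Q')=F+\min\{\varphi(x),\,1+\varphi(x')\},$$
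and the smallest cover containing $x'$ has size $F+1+\varphi(x')$. So $Q'$ is on exactly when $\varphi(x)-\varphi(x')=1$. ∎

## 9. Candidate lower bound: Theorem 2(c)

Let $m=2^d-1$, and let $\nu(j)$ be the largest power of two dividing $j$. For $1\le i,j\le m$, put
$$\sigma_i=4(m+2-i),\qquad \tau_i=4(i+1),\qquad w_j=4(m+2)+4\nu(j)+2 .$$
Then $8\le\sigma_i,\tau_i\le w_j-10$, and
$$w_j-\sigma_i-\tau_{i'}=4\big(\nu(j)-(i'-i+1)\big)+2. \tag{2}$$

**The terrain.** Starting at abscissa $0$, concatenate $m$ *pits*. In a local coordinate $\xi$, pit $j$ has vertices
$$(0,1),\ (2,\tfrac12),\ (3,0),\ (w_j-3,0),\ (w_j-2,\tfrac12),\ (w_j,1).$$
Its *floor* is the edge at height $0$. Every floor point with $4\le\xi\le w_j-4$ sees the whole pit.

Let $R$ be large, and put $t_i=(-R-3i,\ R/\sigma_i)$. Let $\Lambda_i$ be the line through $t_i$ and the left end of pit $i$. Let $a_i$ be the point of $\Lambda_i$ whose abscissa is one less than that of $t_i$. To the left of the pits place, for $i=m,\dots,1$, the vertices
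$$a_i+(-1,3),\qquad a_i,\qquad g_i=a_i+(\tfrac12,-1),\qquad t_i .$$
Let $A_i$ be the edge ending at $a_i$.

The row of pits is mirror symmetric. Reflect the left part to the right side, and let $B_i,b_i,g_i'$ be the images of $A_{m+1-i},a_{m+1-i},g_{m+1-i}$. Graft funnels on all edges outside the pits except the $A_i$ and $B_i$. The terrain has $n=\Theta(m)$ vertices.

For sufficiently large $R$, the left-hand groups with index less than $i$ lie far below $\Lambda_i$, and the following statements hold.

- The vertex $t_i$ hides every floor $j<i$ from $a_i$. On a floor $j\ge i$, the point $a_i$ sees exactly a suffix, which begins within $1/2$ of $\xi=\sigma_i$.
- Symmetrically, $b_i$ sees no floor $j>i$. On a floor $j\le i$, it sees exactly a prefix, which ends within $1/2$ of $\xi=w_j-\tau_i$.
- A floor point that sees $a_i$ sees all of $A_i$, by convexity. The same holds for $b_i$ and $B_i$.
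- The point $g_i$ sees all of $A_i$. It sees nothing right of $t_i$, and it sees no $a_l$ with $l\ne i$. The mirror statement holds for $g'_i$.

**The covers.** Take $i\le j\le i'$ with $i'-i+1=\nu(j)$. The number of such choices is $\sum_j\nu(j)=d\,2^{d-1}$. Every other $l\in[i,i']$ has $\nu(l)<\nu(j)$.

Form a cover from all keepers, all $g_l$ with $l\neq i$, all $g'_l$ with $l\ne i'$, and one guard on each floor $l$, placed at
$$\xi=\begin{cases}w_l-4&\text{if } l<i,\\ 4&\text{if } l>i',\\ \sigma_i-1&\text{if } i\le l\le i',\ l\ne j,\\ \sigma_i+1&\text{if } l=j.\end{cases}$$
By (2), the guard $p$ on floor $j$ sees $A_i$ and $B_{i'}$, so this is a cover. Again by (2), no other floor guard sees $a_i$ or $b_{i'}$.

Thus only $p$ sees the interior points of $A_i$ near $a_i$, the interior points of $B_{i'}$ near $b_{i'}$, and the two ends of floor $j$. By closedness, any point $q$ that can replace $p$ sees $a_i$, $b_{i'}$ and both ends of floor $j$.

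In the coordinates of pit $j$, all terrain left of $\xi=2$ lies strictly below the line through $(2,\frac12)$ and $(3,0)$, so it cannot see $(3,0)$. The mirror statement holds on the right. Hence $q$ has $2\le\xi\le w_j-2$.

Of the two sloping edges in this range, the left one is hidden from $a_i$ and the right one from $b_{i'}$. So $q$ lies on floor $j$, and by (2),
$$\sigma_i-\tfrac12\le\xi\le\sigma_i+\tfrac52 .$$
These intervals are pairwise disjoint for distinct pairs $(j,i)$. A set with the exchange property must meet all of them, so it has at least $d\,2^{d-1}=\Omega(n\log n)$ points. ∎
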